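\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\let\epsilon\varepsilon
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{OPr}[Th]{Open Problem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{{\sc On the space of holomorphic functions\\ on a Fr\'echet--Hilbert space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a nuclear Fr\'echet space. We show that the space $\cH(E)$ of entire functions with the compact-open topology is bornological if and only if $E$ has the property $(DN)$. This was known for spaces with a basis. More generally, the topologies $\tau_\omega$ and $\tau_\delta$ coincide on $\cH(U)$ for every balanced open subset $U$ of a separable Fr\'echet--Hilbert space with $(DN)$. We also prove that $(DN)$ is necessary in every Fr\'echet space, and that it is not sufficient for Fr\'echet--Schwartz spaces. Monomial expansions are replaced by the spectral decomposition of a dominating Hilbert norm.
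\end{abstract}

\section{Introduction}

The space $\cH(U)$ of holomorphic functions on an open subset of a Fr\'echet space $E$ carries three standard topologies $\tau_0\leq\tau_\omega\leq\tau_\delta$: the compact-open topology, the ported topology of Nachbin \cite{Nac}, and the countable cover topology of Coeur\'e \cite{Coe} and Nachbin. They agree in finite dimensions and in general have different merits. The first two are described by compact sets. The third is barrelled and bornological, so it is the one to which the basic principles of functional analysis apply. Deciding when $\tau_\omega=\tau_\delta$, or even $\tau_0=\tau_\delta$, is a basic problem of infinite dimensional holomorphy (see \cite[Ch. 3, 4]{D99}).

For Banach spaces, Dineen \cite{D72} proved that $\tau_\omega=\tau_\delta$ on balanced open sets if there is an unconditional basis, and Mujica \cite{Mu97} extended this to separable spaces with the bounded approximation property. For Fr\'echet spaces a new obstruction appears: the equality fails on $\cH(\C^\N)$. Nuclear Fr\'echet spaces with a basis were studied by means of the monomial expansions of Boland and Dineen \cite{BD}. In this class $\tau_0=\tau_\delta$ on $\cH(E)$ exactly when $E$ has Vogt's property $(DN)$ (see \cite{D82}, \cite{MV83} and the account in \cite[Ch. 4]{D99}). Later Dineen \cite{D95} unified the Banach and the nuclear arguments for spaces with suitable Schauder decompositions, and found the first non-nuclear examples with $\tau_0=\tau_\delta$. All these positive results depend on a basis, a decomposition or an approximation property. However, neither $(DN)$ nor the equality $\tau_0=\tau_\delta$ refers to a basis, and there are nuclear Fr\'echet spaces with $(DN)$ which have none (see \cite{DM}). As far as we know, the problem of describing all nuclear Fr\'echet spaces with $\tau_0=\tau_\delta$ on $\cH(E)$ has remained open.

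We solve this problem here, and nuclearity turns out to be inessential. Our main result says that $\tau_\omega=\tau_\delta$ on all balanced open subsets of a separable Fr\'echet--Hilbert space with $(DN)$ (Theorem \ref{th_main}). Its proof rests on a splitting of homogeneous polynomials with constants independent of the degree (Proposition \ref{prop_split}). Next, we show that $\tau_\omega=\tau_\delta$ on $\cH(E)$ implies $(DN)$ for an arbitrary Fr\'echet space $E$ (Theorem \ref{th_nec} and Corollary \ref{cor_nec}). This gives a complete characterization for separable Fr\'echet--Hilbert spaces (Corollary \ref{cor_char}). In particular, for nuclear $E$ the space $(\cH(E),\tau_0)$ is bornological precisely when $E$ embeds into the space $s$ of rapidly decreasing sequences (Corollary \ref{cor_nuclear}). Finally, we construct a Fr\'echet--Schwartz space with $(DN)$ and a finite dimensional decomposition for which $\tau_\omega\neq\tau_\delta$ (Theorem \ref{th_example}), so the assumption on Hilbert norms cannot be omitted.

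Some ingredients are classical. Diagonalizing one Hilbert norm with respect to another is a standard method in the structure theory of Fr\'echet spaces (see \cite{MH}, \cite{V82}). Splitting by harmonic measure on a strip comes from complex interpolation \cite{Cal}. The scheme of improving an estimate in infinitely many steps with summable losses goes back to \cite{D72}.

All vector spaces are complex. For Fr\'echet spaces we follow \cite{MeV}, and for polynomials and holomorphic functions \cite{D99}.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and $\D$ for the closed unit disc. Thus $\D X$ is the balanced hull of a set $X$. Balanced sets are assumed to be nonempty, so they contain $0$.

Let $E$ be a Fr\'echet space. All seminorms on $E$ are assumed to be continuous. For a seminorm $q$ we put $B_q:=\{x\in E:q(x)\leq1\}$, and $\iota_q\colon E\to E_q$ is the canonical map into the completion of $(E/\ker q,q)$. We call $E$ a \emph{Fr\'echet--Hilbert space} if its topology is given by seminorms coming from semi-inner products. Nuclear Fr\'echet spaces are separable Fr\'echet--Hilbert spaces, and they are Schwartz spaces.

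A Fr\'echet space with an increasing fundamental system $(\|\cdot\|_k)_{k\in\N}$ of seminorms has the \emph{property $(DN)$} if
\[\exists p\ \forall q\ \exists k\ \exists C>0\ \forall x\in E\quad \|x\|_q^2\leq C\|x\|_p\|x\|_k.\]
By \cite[Lemma 29.10]{MeV}, this is equivalent to the existence of a \emph{dominating norm}, i.e., a norm $g$ such that for every seminorm $q$ and every $\theta\in(0,1)$ there is a seminorm $h$ with $q\leq g^{1-\theta}h^\theta$. A norm larger than a dominating norm is again dominating. Hence a Fr\'echet--Hilbert space with $(DN)$ has a fundamental system of dominating Hilbert norms.

For a function $f$ we put $\|f\|_A:=\sup_{x\in A}|f(x)|\in[0,\infty]$, with $\|f\|_\emptyset=0$. Polynomials are always continuous. If $P$ is an $n$-homogeneous polynomial, then $\|P\|_{\lambda A}=\lambda^n\|P\|_A$ for $\lambda>0$. If $P$ is bounded on $B_q$, then $P=\widetilde P\circ\iota_q$ for a unique $n$-homogeneous polynomial $\widetilde P$ on $E_q$.

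\begin{Def}
Let $U\subset E$ be open and let $\rho$ be a seminorm on $\cH(U)$.
\begin{enumerate}
\item[(i)] $\rho$ is \emph{$\tau_\omega$-continuous} if it is \emph{ported} by some compact set $K\subset U$, i.e., for every open $V$ with $K\subset V\subset U$ there is $\Gamma>0$ such that $\rho\leq\Gamma\|\cdot\|_V$.
\item[(ii)] $\rho$ is \emph{$\tau_\delta$-continuous} if for every increasing open cover $(V_j)_{j\in\N}$ of $U$ there are $j$ and $\Gamma>0$ such that $\rho\leq\Gamma\|\cdot\|_{V_j}$.
\end{enumerate}
\end{Def}

The following facts are standard (see \cite[Ch. 3]{D99}). We include the short proofs.

\begin{Prop}\label{prop_basic}
Let $U\subset E$ be open and let $\rho$ be a seminorm on $\cH(U)$.
\begin{enumerate}
\item[(i)] $\rho$ is $\tau_\delta$-continuous if and only if it is bounded on every locally bounded family of holomorphic functions.
\item[(ii)] If $\rho$ is $\tau_\delta$-continuous, $U$ is balanced and $\sum_nP_n$ is the Taylor series at zero of $f\in\cH(U)$, then $\rho(f)\leq\sum_{n=0}^\infty\rho(P_n)$.
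\item[(iii)] Let $\rho$ be $\tau_\delta$-continuous and let $E$ be separable. If a zero neighbourhood $N(x)$ is given for every $x\in U$, then there are a finite set $X\subset U$ and $\Gamma>0$ such that $\rho(P)\leq\Gamma\max_{x\in X}\|P\|_{x+N(x)}$ for all polynomials $P$.
\end{enumerate}
\end{Prop}
\proof
(i) If $\cF$ is locally bounded, then the interiors of the sets $\{x:\sup_{f\in\cF}|f(x)|\leq j\}$ form an increasing open cover of $U$. So a $\tau_\delta$-continuous seminorm is bounded on $\cF$. Conversely, if the condition in the definition fails for $(V_j)$, there are $f_j$ with $\|f_j\|_{V_j}\leq1$ and $\rho(f_j)\geq j$. The family $\{f_j\}$ is locally bounded.

(ii) For $x\in U$ there are $\lambda>1$ and a balanced zero neighbourhood $N$ such that $f$ is bounded on $\lambda(\D x+N)\subset U$. By the Cauchy inequalities, $\|P_n\|_{x+N}=O(\lambda^{-n})$. Hence the functions $m(f-\sum_{n\leq m}P_n)$, $m\in\N$, form a locally bounded family, and (i) applies.

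(iii) Countably many of the sets $U\cap\operatorname{int}(x+N(x))$ cover $U$. Apply the definition to the unions of the first $j$ of them.
\qed

\medskip
Since $E$ is metrizable, the $\tau_0$-bounded sets are the locally bounded families. Therefore $\tau_\delta$ is the bornological topology associated with both $\tau_0$ and $\tau_\omega$. It is also barrelled, being an inductive limit of Fr\'echet spaces (see \cite[Ch. 3]{D99}). The next result is due to Mujica \cite{Mu84}.

\begin{Prop}\label{prop_mujica}
If $U$ is a balanced open subset of a Fr\'echet--Schwartz space, then $\tau_0=\tau_\omega$ on $\cH(U)$.
\end{Prop}

\section{Balanced open subsets of Fr\'echet--Hilbert spaces}

This section is devoted to the following theorem.

\begin{Th}\label{th_main}
Let $E$ be a separable Fr\'echet--Hilbert space with the property $(DN)$. Then $\tau_\omega=\tau_\delta$ on $\cH(U)$ for every balanced open set $U\subset E$.
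\end{Th}

A $\tau_\delta$-continuous seminorm is dominated by the supremum over a set of the form ``compact set plus ball''. We want to shrink the ball while changing the compact set only a little. Three auxiliary results are needed. In each of them it is essential that the seminorms called $h$ are chosen before the compact sets.

Until the end of the proof, $E$ is as in Theorem \ref{th_main} and $\Sigma:=\{z\in\C:0\leq\re z\leq1\}$.

\begin{Lem}\label{lem_operators}
Let $g$ be a dominating Hilbert norm on $E$, let $q$ be a seminorm and $\theta\in(0,1)$. There is a norm $h\geq g$ with the following property. For every compact $K\subset E$ there are a finite rank operator $T\colon E\to E$ and operators $R_z\colon E\to E_q$, $z\in\Sigma$, such that for all $x\in E$:
\begin{enumerate}
\item[(i)] $z\mapsto R_zx$ is continuous on $\Sigma$ and holomorphic in its interior, and $\iota_qx=\iota_qTx+R_\theta x$;
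\item[(ii)] $g(Tx)\leq3g(x)$;
\item[(iii)] $\|R_zx\|\leq h(x)$ for $z\in\Sigma$, and $\|R_zx\|\leq g(x)$ for $\re z=0$;
\item[(iv)] if $x\in K$, then $g(x-Tx)\leq1$ and $\|R_zx\|\leq1$ for $z\in\Sigma$.
\end{enumerate}
\end{Lem}
\proof
Take $\epsilon>0$ with $\epsilon\sum_{i=0}^\infty2^{-i\theta/2}=\frac14$. Since $g$ is dominating, there is a Hilbert norm $h\geq g$ such that
\begin{equation}\label{eq_DN}
q\leq\epsilon\, g^{1-\theta/2}h^{\theta/2}.
\end{equation}
Let $H$ be the completion of $(E,h)$. The seminorms $g,q\leq h$ and the map $\iota_q$ extend continuously to $H$, and (\ref{eq_DN}) remains true there. There is an operator $S$ on $H$ with $0\leq S\leq1$ and $g(y)=h(Sy)$. For $i\in\N_0$ let $Q_i$ be the spectral projection of $S$ for the interval $(2^{-i-1},2^{-i}]$. Then
\begin{equation}\label{eq_bands}
g(y)^2=\sum_{i=0}^\infty g(Q_iy)^2,\qquad 2^{-i-1}h(Q_iy)\leq g(Q_iy)\leq2^{-i}h(Q_iy).
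\end{equation}
By (\ref{eq_DN}), the map $\iota_q$ vanishes on $\ker S$, and
\begin{equation}\label{eq_qband}
q(y)\leq\epsilon\,2^{-i(1-\theta/2)}h(y)\quad\text{for }y\in Q_iH.
\end{equation}

Now let $K$ be given. Choose a finite $\frac14$-net $F$ for $K$ in $H$, and $m$ such that $\sum_{i>m}h(Q_iy)^2\leq\frac1{16}$ for $y\in F$. For $i\leq m$ let $\Pi_i$ be the orthogonal projection onto the span of $Q_iF$, and let $\Pi_i:=0$ for $i>m$. Put $\Pi:=\sum_i\Pi_i$. The orthogonal projection $\sum_i(Q_i-\Pi_i)$ maps $K$ into the ball of radius $\frac12$ in $H$, so $g(x-\Pi x)\leq\frac12$ for $x\in K$. By (\ref{eq_bands}),
\[g(\Pi y)^2\leq\sum_i4^{-i}h(Q_iy)^2\leq4g(y)^2\quad\text{for }y\in H.\]
We define
\[R'_zx:=\sum_{i=0}^\infty2^{i(z-\theta)}\iota_q(Q_i-\Pi_i)x.\]
By (\ref{eq_qband}), the $i$-th term has norm at most $\epsilon2^{-i\theta/2}2^{-i(1-\re z)}h((Q_i-\Pi_i)x)$. Hence the series converges uniformly on $\Sigma$, and
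\[\|R'_zx\|\leq\tfrac14\sup_i2^{-i(1-\re z)}h((Q_i-\Pi_i)x).\]
The right-hand side is at most $\frac14h(x)$. It is at most $\frac18$ if $x\in K$, and, by (\ref{eq_bands}), at most $\frac12g(x)$ if $\re z=0$. Moreover, $\iota_qx=\iota_q\Pi x+R'_\theta x$.

It remains to move the range of $\Pi$ into $E$. This range is finite dimensional, $g$ is a norm on it, and $E$ is dense in $H$. So for every $\kappa>0$ there is a linear map $\sigma\colon\Pi H\to E$ with $h(\sigma y-y)\leq\kappa g(y)$. Put $T:=\sigma\Pi|_E$. For $\kappa$ small, $h(Tx-\Pi x)\leq\frac12g(x)$ on $E$ and $h(Tx-\Pi x)\leq\frac12$ on $K$. Since $g,q\leq h$, the operators $T$ and $R_z:=R'_z+\iota_q(\Pi-T)$ satisfy (i)--(iv).
\qed

\begin{Lem}\label{lem_split}
Let $g$ be a dominating Hilbert norm on $E$, let $q$ be a seminorm, $\delta>0$ and $\Lambda\geq1$. There is a norm $h\geq g$ with the following property. For every balanced compact set $C$ and every compact set $A\subset\Lambda(C+B_g)$ there is a balanced compact set $C'\subset(1+\delta)(C+4B_g)$ such that every homogeneous polynomial $P$ bounded on $C'+B_q$ is a sum $P_0+P_1$ of homogeneous polynomials of the same degree with
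\[\|P_0\|_{C+B_g}\leq\|P\|_{C'+B_q},\qquad\|P_1\|_{A+B_h}\leq\|P\|_{C'+B_q}.\]
\end{Lem}
\proof
Choose $\theta\in(0,1)$ with $(2\Lambda)^\theta\leq1+\delta$ and put $r:=2(1+\delta)q$. Let $h$ be the norm given by Lemma \ref{lem_operators} for $g,r,\theta$. Given $C$ and $A$, take $T$ and $R_z$ corresponding to $K:=C\cup A$.

Let $D$ be the closure of $T(C+B_g)$. It is a balanced, closed and $g$-bounded subset of a finite dimensional space, hence compact. For $c\in C$ and $b\in B_g$ we have $T(c+b)=c+(Tc-c)+Tb\in C+4B_g$. The last set is closed, so $D\subset C+4B_g$. We put
\[C':=(1+\delta)D,\qquad Z:=\iota_rD+\{y\in E_r:\|y\|\leq2\},\qquad M_z:=\iota_rT+R_z.\]
By (iii) and (iv) of Lemma \ref{lem_operators},
\begin{equation}\label{eq_left}
M_z(C+B_g)\subset Z\quad\text{for }\re z=0.
\end{equation}
Since $C$ is balanced and $h\geq g$, we have $A+B_h\subset2\Lambda(C+B_g)$. Thus $T(A+B_h)\subset2\Lambda D$. Also $\|R_zx\|\leq2$ for $x\in A+B_h$, so
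\begin{equation}\label{eq_right}
M_z(A+B_h)\subset2\Lambda Z\quad\text{for }\re z=1.
\end{equation}

Let $P$ be $n$-homogeneous and bounded on $C'+B_q=(1+\delta)(D+2B_r)$. Then $P=\widetilde P\circ\iota_r$ and, by density,
\[(2\Lambda)^{n\theta}\|\widetilde P\|_Z\leq(1+\delta)^n\|P\|_{D+2B_r}=\|P\|_{C'+B_q}.\]
For $x\in E$ the function
\[\phi_x(z):=(2\Lambda)^{n(\theta-z)}\widetilde P(M_zx)\]
is bounded and continuous on $\Sigma$, holomorphic in the interior, and $\phi_x(\theta)=P(x)$. Let $\omega$ be the harmonic measure of the strip at the point $\theta$; it is a probability measure on $\partial\Sigma$. Put
\[P_j(x):=\int_{\re z=j}\phi_x(z)\,d\omega(z),\qquad j=0,1.\]
Then $P=P_0+P_1$. By (\ref{eq_left}) and (\ref{eq_right}), both $\|P_0\|_{C+B_g}$ and $\|P_1\|_{A+B_h}$ are at most $(2\Lambda)^{n\theta}\|\widetilde P\|_Z$. Integrating the symmetric $n$-linear form of $\widetilde P$ in the same way shows that $P_0$ and $P_1$ are restrictions of $n$-linear forms to the diagonal. Finally, $P_0$ is continuous because it is bounded on $B_g$, and then so is $P_1=P-P_0$.
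\qed

\medskip
The norm $h$ in Lemma \ref{lem_split} depends on the size $\Lambda$ of $A$. A cover of the whole space contains sets of all sizes, so we have to treat different sizes simultaneously.

\begin{Prop}\label{prop_split}
Let $g$ be a dominating Hilbert norm on $E$, let $q$ be a seminorm and $\delta\in(0,1]$. There is a sequence $(h_R)_{R\in\N}$ of norms with the following property. Let $C$ be a balanced compact set, $J\in\N$, and let $A_R\subset RB_g$ be compact for $R=1,\ldots,J$. Put
\[O:=\bigcup_{R=1}^J(A_R+B_{h_R}).\]
Then there is a balanced compact set $C'\subset(1+\delta)(C+4B_g)$ such that every homogeneous polynomial $P$ bounded on $C'+B_q$ is a sum $P_0+P_1$ of homogeneous polynomials of the same degree with
\[\|P_0\|_{C+B_g}\leq2^J\|P\|_{C'+B_q},\qquad\|P_1\|_O\leq2^J\|P\|_{C'+B_q}.\]
\end{Prop}
\proof
Put $h_0:=q$. For $R\in\N_0$ let $h_{R+1}\geq g$ be the norm given by Lemma \ref{lem_split} for $g$, the seminorm $(R+1)h_R$, the number $\delta$ and $\Lambda=8(R+2)$.

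Let $C$, $J$ and the sets $A_R$ be given. We put $W:=C+B_g$, $A_0:=\emptyset$ and $V_R:=A_R+B_{h_R}$. Note that $V_R\subset(R+1)W$. By downward induction we define compact sets $A'_R$ with
\[A_R\subset A'_R\subset8(R+1)W,\qquad R=J,J-1,\ldots,0.\]
Let $A'_J:=A_J$. If $A'_{R+1}$ is defined, apply Lemma \ref{lem_split}, with the data used to define $h_{R+1}$, to $C$ and $A:=(R+1)^{-1}A'_{R+1}$. We get a balanced compact set $C_R\subset(1+\delta)(C+4B_g)\subset8W$, and we put $A'_R:=A_R\cup(R+1)C_R$. Write $V'_R:=A'_R+B_{h_R}$. Dilate all sets in the conclusion of the lemma by the factor $R+1$. It follows that every homogeneous polynomial $F$ bounded on $V'_R$ has a decomposition
\begin{equation}\label{eq_step}
F=F_0+F_1,\qquad\|F_0\|_{(R+1)W}\leq\|F\|_{V'_R},\qquad\|F_1\|_{V'_{R+1}}\leq\|F\|_{V'_R}.
\end{equation}

Let $C':=C_0$, so that $V'_0=C'+B_q$. Starting from $P^{(0)}:=P$, we use (\ref{eq_step}) to write
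\[P^{(R)}=Q^{(R)}+P^{(R+1)},\qquad R=0,\ldots,J-1,\]
where $Q^{(R)}$ plays the role of $F_0$. Let $m_R$ be the supremum of $|P^{(R)}|$ over $V'_R\cup\bigcup_{i<R}V_i$. Then $\|Q^{(R)}\|_{(R+1)W}\leq m_R$ and $\|P^{(R+1)}\|_{V'_{R+1}}\leq m_R$. For $i\leq R$ we have $V_i\subset(R+1)W$, hence
\[\|P^{(R+1)}\|_{V_i}\leq\|P^{(R)}\|_{V_i}+\|Q^{(R)}\|_{(R+1)W}\leq2m_R.\]
Thus $m_{R+1}\leq2m_R$, and $m_R\leq2^R\|P\|_{C'+B_q}$. The polynomials $P_0:=\sum_{R<J}Q^{(R)}$ and $P_1:=P^{(J)}$ have the required properties.
\qed

\medskip
\emph{Proof of Theorem \ref{th_main}}.
Let $\rho$ be a $\tau_\delta$-continuous seminorm on $\cH(U)$. We must find a compact subset of $U$ which ports $\rho$. Put $\delta_l:=2^{-l}$ and $\mu_l:=\prod_{i\geq l}(1+\delta_i)$, so that $\mu_l\to1$. Choose a fundamental system $(g_l)_{l\in\N}$ of dominating Hilbert norms with $g_{l+1}\geq2g_l$. We write $B_l:=B_{g_l}$ and assume, as we may, that $8\mu_1B_1\subset U$.

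Let $(h_{l,R})_{R\in\N}$ be the sequence given by Proposition \ref{prop_split} for $g=g_l$, $q=g_{l+1}$ and $\delta=\delta_l$. For $x\in E$ let $R(l,x)$ be the least positive integer not smaller than $g_l(x)$, and let $N_l(x)$ be the closed unit ball of the norm $h_{l,R(l,x)}$.

\emph{Step 1. Initial estimates.} For $x\in U$ the set $\D x$ is a compact subset of $U$. So there is a least integer $l=l(x)$ such that
\begin{equation}\label{eq_level}
\mu_l(\D x+8B_l)\subset U.
\end{equation}
In particular, $l(0)=1$. Put $N(x):=B_{l(x)}\cap\bigcap_{l<l(x)}N_l(x)$. By Proposition \ref{prop_basic} (iii), there are a finite set $X\subset U$ containing $0$ and $\Gamma_1>0$ such that
\begin{equation}\label{eq_first}
\rho(P)\leq\Gamma_1\max_{x\in X}\|P\|_{x+N(x)}
\end{equation}
for all polynomials $P$. In the same way, for every $l$ there are a finite set $Y_l\subset U$ and $\Gamma'_l>0$ such that
\begin{equation}\label{eq_second}
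\rho(P)\leq\Gamma'_l\max_{y\in Y_l}\|P\|_{y+N_l(y)}.
\end{equation}
We put
\[X_l:=\{x\in X:l(x)=l\},\qquad O_l:=\bigcup_{x\in X,\ l(x)>l}(x+N(x)).\]

\emph{Step 2. Shrinking the ball.} We construct balanced compact sets $C_l$ and constants $\Gamma_l$ such that $C_1=\D X_1$,
\begin{equation}\label{eq_growth}
C_{l+1}\subset(1+\delta_l)(C_l+4B_l)\cup\D X_{l+1},
\end{equation}
and, for all homogeneous polynomials $P$ of all degrees,
\begin{equation}\label{eq_carrier}
\rho(P)\leq\Gamma_l\|P\|_{(C_l+B_l)\cup O_l}.
\end{equation}
For $l=1$ the estimate (\ref{eq_carrier}) follows from (\ref{eq_first}). Assume that it holds for some $l$. Apply Proposition \ref{prop_split} to $C=C_l$ and to the sets
\[A_R:=\{x\in X\cup Y_l:R(l,x)=R\},\qquad R=1,\ldots,J,\]
where $J$ is the maximum of $R(l,\cdot)$ on $X\cup Y_l$. The resulting set $O$ contains $O_l$ and all the sets $y+N_l(y)$, $y\in Y_l$. Let $C'$ be as in the proposition and put $C_{l+1}:=C'\cup\D X_{l+1}$. Then (\ref{eq_growth}) holds.

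Let $P$ be a homogeneous polynomial with $m:=\|P\|_{(C_{l+1}+B_{l+1})\cup O_{l+1}}<\infty$. Since $N(x)\subset B_{l+1}$ for $x\in X_{l+1}$, we have $\|P\|_{O_l}\leq m$. Write $P=P_0+P_1$ with $\|P_0\|_{C_l+B_l}\leq2^Jm$ and $\|P_1\|_O\leq2^Jm$. Then $\|P_0\|_{O_l}\leq(2^J+1)m$. Applying (\ref{eq_carrier}) to $P_0$ and (\ref{eq_second}) to $P_1$, we get
\[\rho(P)\leq\big((2^J+1)\Gamma_l+2^J\Gamma'_l\big)m.\]
This is (\ref{eq_carrier}) for $l+1$.

\emph{Step 3. The compact set.} Let $L:=\max_{x\in X}l(x)$ and let $K$ be the closure of $\bigcup_lC_l$. It is balanced. We have $4B_l+4B_{l+1}+\ldots+4B_i\subset8B_l$ for $i\geq l$. Therefore iteration of (\ref{eq_growth}) gives
\[C_i\subset\bigcup_{x\in X}\mu_{l(x)}(\D x+8B_{l(x)})\quad\text{for all }i,\]
\[C_i\subset\mu_l(C_l+8B_l)\quad\text{for }i\geq l\geq L.\]
The right-hand side of the first inclusion is closed and, by (\ref{eq_level}), contained in $U$. Hence $K\subset U$. The second inclusion shows that, for every $l\geq L$, the set $\bigcup_iC_i$ is contained in the sum of a compact set and $8\mu_1B_l$. So it is totally bounded, and $K$ is compact. For $l\geq L$ the set $O_l$ is empty, and (\ref{eq_carrier}) yields
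\begin{equation}\label{eq_final}
\rho(P)\leq\Gamma_l\|P\|_{K+B_l}
\end{equation}
for all homogeneous polynomials $P$.

Choose $\lambda>1$ with $\lambda K\subset U$. Let $V$ be open with $\lambda K\subset V\subset U$, and take $l\geq L$ such that $\lambda(K+B_l)\subset V$. If $f\in\cH(U)$ has the Taylor series $\sum_nP_n$, then $\|P_n\|_{K+B_l}\leq\lambda^{-n}\|f\|_V$ by the Cauchy inequalities. By Proposition \ref{prop_basic} (ii) and (\ref{eq_final}),
\[\rho(f)\leq\frac{\lambda\Gamma_l}{\lambda-1}\|f\|_V.\]
Thus $\rho$ is ported by $\lambda K$.
\qed

\section{Necessity of the property $(DN)$}

We now turn to the converse, which holds in every Fr\'echet space. We prove a stronger statement about tensor powers, since it will be needed in Section \ref{sec_example}.

Let $G$ be a Fr\'echet space with an increasing fundamental system $(\|\cdot\|_k)_{k\in\N}$ of seminorms, and let $U_k$ be the corresponding closed unit balls. For $m\in\N$, a symmetric tensor $t=\sum_{i=1}^Nc_ix_i^{\otimes m}$ and an $m$-homogeneous polynomial $P$ on $G$, we put $\langle P,t\rangle:=\sum_ic_iP(x_i)$. The symmetric projective seminorms are
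\[\pi_k(t):=\sup\{|\langle P,t\rangle|:\|P\|_{U_k}\leq1\}.\]
They increase with $k$. We say that $G$ satisfies $(DN)_m$ if
\[\exists p\ \forall q\ \exists k\ \exists C>0\ \forall t\quad\pi_q(t)^2\leq C\pi_p(t)\pi_k(t).\]
This condition does not depend on the fundamental system. By the Hahn--Banach theorem, $(DN)_1$ is $(DN)$.

\begin{Th}\label{th_nec}
Let $G$ be a Fr\'echet space which fails $(DN)_m$ for some $m\in\N$. Then $(\cH(\C\times G),\tau_\omega)$ is neither bornological nor barrelled. In particular, $\tau_\omega\neq\tau_\delta$ on $\cH(\C\times G)$.
\end{Th}
\proof
We may assume that the sets $U_k$ form a basis of zero neighbourhoods. For every $p$ there is $q(p)$ such that for every $k\geq q(p)$ some tensor $t=t_{p,k}$ satisfies $\pi_{q(p)}(t)^2>k^2\pi_p(t)\pi_k(t)$. We normalize it by $\pi_k(t)=1$ and put $r=r_{p,k}:=k/\pi_{q(p)}(t)$. Then
\begin{equation}\label{eq_t}
r\geq k,\qquad\pi_p(t)\leq r^{-2},\qquad\pi_{q(p)}(t)\geq r^{-1},\qquad\pi_k(t)=1.
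\end{equation}
Let $a=a_{p,k}$ be the largest integer with $(p+1)^a\leq r^{3/2}$. For $f\in\cH(\C\times G)$ let $f_a(x)$ be the coefficient of $\lambda^a\mu^m$ in the entire function $(\lambda,\mu)\mapsto f(\lambda,\mu x)$. Then $f_a$ is an $m$-homogeneous polynomial on $G$, and
\begin{equation}\label{eq_cauchy}
\|f_a\|_{U_j}\leq\eta^{-a}\|f\|_{\eta\D\times U_j}\quad\text{for }\eta>0,\ j\in\N.
\end{equation}
The functionals $L_{p,k}(f):=(p+1)^a\langle f_a,t_{p,k}\rangle$ are $\tau_0$-continuous. We define
\[\rho(f):=\sup\{|L_{p,k}(f)|:p\in\N,\ k\geq q(p)\}.\]

First we show that $\rho$ is bounded on every locally bounded family $\cF$. There are $\eta\in(0,1]$, $p_0$ and $\Gamma$ such that $|f|\leq\Gamma$ on $\eta\D\times U_{p_0}$ for $f\in\cF$. If $p\geq p_0$ and $p+1\geq\eta^{-3}$, then (\ref{eq_t}) and (\ref{eq_cauchy}) give
\[|L_{p,k}(f)|\leq\Gamma\Big(\frac{p+1}{\eta}\Big)^a\pi_p(t)\leq\Gamma(p+1)^{4a/3}r^{-2}\leq\Gamma\]
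for all $k\geq q(p)$. Let $p$ be one of the finitely many remaining indices. By compactness of the disc, $\cF$ is bounded by some $\Gamma_p$ on $(p+1)\D\times U_{k(p)}$ for some $k(p)$. Hence $|L_{p,k}(f)|\leq\Gamma_p\pi_k(t)=\Gamma_p$ for $k\geq k(p)$. Only finitely many pairs $(p,k)$ are left, and each of the corresponding functionals is bounded on $\cF$.

Thus $\rho$ is a finite seminorm which is bounded on bounded sets. It is also lower semicontinuous for $\tau_0$, hence for $\tau_\omega$. So it is enough to show that $\rho$ is not $\tau_\omega$-continuous.

Suppose that $\rho$ is ported by a compact set $K$. Choose $b\geq1$ such that $|\lambda|<b$ for $(\lambda,x)\in K$, and fix $p$ with $p+1\geq b^6$. For $\sigma$ large, $K$ is contained in the open set
\[V:=\{(\lambda,x):|\lambda|<b,\ \|x\|_{q(p)}<\sigma\},\]
so $\rho\leq\Gamma\|\cdot\|_V$ for some $\Gamma$. We apply this to the functions $\lambda^aP(x)$, where $a=a_{p,k}$ and $P$ is $m$-homogeneous with $\|P\|_{U_{q(p)}}\leq1$. By (\ref{eq_t}), we obtain
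\[(p+1)^ar^{-1}\leq\Gamma b^a\sigma^m.\]
But $(p+1)^{a+1}>r^{3/2}$ and $b^a\leq(p+1)^{a/6}\leq r^{1/4}$. Hence $k^{1/4}\leq r^{1/4}\leq(p+1)\Gamma\sigma^m$ for all $k\geq q(p)$, which is impossible.
\qed

\begin{Cor}\label{cor_nec}
Let $E$ be a Fr\'echet space. If $(\cH(E),\tau_\omega)$ is bornological or barrelled, then $E$ has the property $(DN)$.
\end{Cor}
\proof
If $E\neq\{0\}$, then $E\cong\C\times G$ for a closed hyperplane $G$. By Theorem \ref{th_nec} with $m=1$, the space $G$ has $(DN)$, and so does $E$.
\qed

\medskip
Together with Theorem \ref{th_main} this gives the announced characterization.

\begin{Cor}\label{cor_char}
For a separable Fr\'echet--Hilbert space $E$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $E$ has the property $(DN)$;
\item[(ii)] $\tau_\omega=\tau_\delta$ on $\cH(U)$ for every balanced open $U\subset E$;
\item[(iii)] $(\cH(E),\tau_\omega)$ is bornological;
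\item[(iv)] $(\cH(E),\tau_\omega)$ is barrelled.
\end{enumerate}
If $E$ is a Schwartz space, then $\tau_\omega$ can be replaced by $\tau_0$ everywhere.
\end{Cor}
\proof
The implication (i)$\Rightarrow$(ii) is Theorem \ref{th_main}. Condition (ii) implies (iii) and (iv), because $\tau_\delta$ is bornological and barrelled. Each of (iii), (iv) implies (i) by Corollary \ref{cor_nec}. The last assertion follows from Proposition \ref{prop_mujica}.
\qed

\begin{Cor}\label{cor_nuclear}
For a nuclear Fr\'echet space $E$, the space $(\cH(E),\tau_0)$ is bornological if and only if $E$ is isomorphic to a closed subspace of $s$. In particular:
\begin{enumerate}
\item[(i)] if $E$ is the space of smooth Whitney jets on a compact set $K\subset\R^n$, then $(\cH(E),\tau_0)$ is bornological if and only if there is a continuous linear extension operator $E\to C^\infty(\R^n)$;
\item[(ii)] if $E$ is the space of holomorphic functions on a connected Stein manifold $M$, then $(\cH(E),\tau_0)$ is bornological if and only if every plurisubharmonic function on $M$ which is bounded above is constant.
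\end{enumerate}
\end{Cor}
\proof
By Vogt's theorem \cite[Prop. 31.5]{MeV}, a nuclear Fr\'echet space has $(DN)$ if and only if it embeds into $s$. The spaces in (i) and (ii) are nuclear, and the stated conditions are known to be equivalent to $(DN)$: see \cite{Tid} for (i) and \cite{AS} for (ii). It remains to apply Corollary \ref{cor_char}.
\qed

\medskip
The proof of Theorem \ref{th_main} uses homogeneous expansions, and we do not know whether they can be avoided.

\begin{OPr}
Let $E$ be a nuclear Fr\'echet space with $(DN)$. Is $(\cH(U),\tau_0)$ bornological for every open set $U\subset E$?
\end{OPr}

\section{Fr\'echet--Schwartz spaces}\label{sec_example}

Proposition \ref{prop_mujica} holds in all Fr\'echet--Schwartz spaces, so one might expect the same of Corollary \ref{cor_char}. We show that this is false. The example is built from badly complemented subspaces of finite dimensional spaces, a device used by Taskinen \cite{Tas} for Grothendieck's problem of topologies.

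\begin{Th}\label{th_example}
There is a Fr\'echet--Schwartz space $E$ with the property $(DN)$ and an unconditional finite dimensional decomposition such that $\tau_0=\tau_\omega\neq\tau_\delta$ on $\cH(E)$.
\end{Th}
\proof
For $j\geq2$ put $N=N_j:=2^j$. Let $X_j$ be the space $L^1(\{-1,1\}^N)$ for the uniform probability measure, with norm $|\cdot|$ and expectation $\mathbb E$. Let $r_1,\ldots,r_N$ be the coordinate functions. For $x\in X_j$ put $c_i(x):=\mathbb E(xr_i)$ and $\Pi x:=\sum_ic_i(x)r_i$. Since $|c_i(x)|\leq|x|$, and by Khinchin's inequality,
\begin{equation}\label{eq_khin}
|\Pi x|\leq\sqrt N|x|,\qquad\sum_i|c_i(x)|^2\leq3|\Pi x|^2.
\end{equation}
Let $(p_j)_{j\geq2}$ be a sequence in $\N$ taking every value infinitely often. For $l\in\N$ we define
\[\|x\|_{j,l}:=j^l\max\{|x|,\ N_j^{\,l-p_j-1}|x-\Pi x|\},\qquad x\in X_j,\]
and
\[G:=\Big\{x=(x_j)\in\prod_{j\geq2}X_j:\|x\|_l:=\sum_j\|x_j\|_{j,l}<\infty\text{ for all }l\in\N\Big\}.\]
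The spaces $X_j$ form an unconditional finite dimensional decomposition of the Fr\'echet space $G$. Since $\|\cdot\|_{j,l+1}\geq j\|\cdot\|_{j,l}$, the ball $U_{l+1}$ is precompact for $\|\cdot\|_l$, so $G$ is a Schwartz space. Maxima and sums of logarithmically convex sequences are logarithmically convex. Hence $\|x\|_l^2\leq\|x\|_1\|x\|_{2l-1}$, and $G$ has $(DN)$. The space $E:=\C\times G$ has all these properties as well. By Proposition \ref{prop_mujica} and Theorem \ref{th_nec}, it is enough to show that $G$ fails $(DN)_2$.

Fix $p$, take $j$ with $p_j=p$, and consider $t:=\sum_{i=1}^Nr_i\otimes r_i$ in the block $X_j$. Since $\Pi r_i=r_i$, we have $\|r_i\|_k=j^k$, so
\[\pi_k(t)\leq Nj^{2k}\quad\text{for all }k.\]
Next, $|\Pi x_j|\leq|x_j|+|x_j-\Pi x_j|\leq2\|x\|_{p+1}$. By (\ref{eq_khin}), the polynomial $P(x):=\sum_ic_i(x_j)^2$ is bounded by $12$ on $U_{p+1}$. Since $\langle P,t\rangle=N$, we get
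\[\pi_{p+1}(t)\geq N/12.\]

Finally, we estimate $\pi_p(t)$. By (\ref{eq_khin}), $N^{-1}|x-\Pi x|\leq N^{-1}(1+\sqrt N)|x|\leq|x|$, so $\|x\|_p=j^p|x|$ on $X_j$. Let $P$ be $2$-homogeneous with $\|P\|_{U_p}\leq1$. By polarization, its symmetric bilinear form $\beta$ satisfies $|\beta(x,y)|\leq2j^{2p}|x||y|$ on $X_j$. Hence $\beta(x,y)=\mathbb E_u\mathbb E_v\,b(u,v)x(u)y(v)$ for a function $b$ bounded by $2j^{2p}$. Therefore
\[|\langle P,t\rangle|\leq2j^{2p}\,\mathbb E_u\mathbb E_v\Big|\sum_ir_i(u)r_i(v)\Big|\leq2j^{2p}\sqrt N,\]
that is, $\pi_p(t)\leq2j^{2p}\sqrt N$. Combining the three estimates, we obtain
\[\frac{\pi_{p+1}(t)^2}{\pi_p(t)\pi_k(t)}\geq\frac{2^{j/2}}{288\,j^{2p+2k}}.\]
For fixed $p$ and $k$, the right-hand side tends to infinity as $j\to\infty$ along the indices with $p_j=p$. Thus $(DN)_2$ fails.
\qed

\end{document}
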